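\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title[Moderate deviations on arbitrary index sets]{The optimal Hoeffding inequality and moderate deviations for dependent variables on an arbitrary index set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weighted sums of bounded, dependent, Hilbert-valued random variables, with no stationarity and no geometry on the index set. Suppose that the conditional mean of each variable is at most $s$ once $D(s)$ of its predecessors are withheld, and that no variable is withheld more than $D(s)$ times. We prove a Hoeffding inequality with constant of order $\int_0^1\sqrt{D(s)}\,ds$, and show that this order is optimal for every $D$. If the conditional covariances also converge, the functional Moderate Deviation Principle holds at all speeds. Applications are given to graphs, to random fields on $\Z^d$ down to the sharp decay exponent $d/2$, and to Kolmogorov--Smirnov statistics.
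\end{abstract}

\section{Introduction}

Let $\HH$ be a separable real Hilbert space with norm $\|\cdot\|$ and orthonormal basis $(e_k)$, and let $(X_i)_{i\in I}$ be a countable family of centered $\HH$-valued random variables. For real weights $a=(a_i)$ with finite support, put
\[
S(a)=\sum_i a_iX_i,\qquad |a|^2=\sum_i a_i^2,\qquad |a|_\infty=\max_i|a_i| .
\]
We write $\|Y\|_p$ for the $\LL^p$-norm of $\|Y\|$.

We ask when $S(a)$ has Gaussian tails, first up to a constant in the exponent and then with the exact exponent. A sequence $(Z_n)$ in a separable metric space satisfies the Moderate Deviation Principle (MDP) with speed $v_n\to0$ and good rate function $J$ if the level sets of $J$ are compact and, for every Borel set $A$,
\begin{align*}
-\inf_{\mathring A}J&\le\liminf_n v_n\log\PP(\sqrt{v_n}Z_n\in A)\\
&\le\limsup_n v_n\log\PP(\sqrt{v_n}Z_n\in A)\le-\inf_{\bar A}J .
\end{align*}
For $I=\Z$, Dedecker, Merlev\`ede, Peligrad and Utev \cite{DMPU} treated the real case and Dede \cite{Dede} the Hilbert case. Their results contain the following statement.

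\begin{thm}\label{known}
Let $(X_i)_{i\in\Z}$ be bounded and stationary, and let $\mathcal F_n=\sigma(X_i,i\le n)$. Assume that
\begin{equation}\label{mcleish}
\sum_{n\ge1}n^{-1/2}\|\E(X_n\mid\mathcal F_0)\|_\infty<\infty .
\end{equation}
Assume also that the conditional expectations given $\mathcal F_{-n}$ of $\langle X_i,e_k\rangle\langle X_j,e_l\rangle$ and of $\langle X_i,X_j\rangle$ converge to constants in $\LL^\infty$. Then the normalized polygonal line of the partial sums satisfies the MDP, with a Gaussian rate function, at every speed $v_n\to0$ with $nv_n\to\infty$.
\end{thm}

Condition (\ref{mcleish}) goes back to McLeish \cite{McLeish} and does not require summable dependence. Theorem \ref{known}, like the Hoeffding inequality of Peligrad, Utev and Wu \cite{PUW} on which it rests, is proved by approximating sums over intervals by martingales. Much less is known when there are no intervals. The inequalities of Dedecker \cite{Dedecker} for random fields and of Delyon \cite{Delyon} for general families extend a method of Rio \cite{Rio} and require summable dependence. Janson \cite{Janson} assumes independence away from a dependency graph. The extensions of his bound in \cite{LRZ,ACN} cut the dependence at a single scale and pay an additive bias. Orthomartingale methods, as in \cite{Giraudo}, need commuting filtrations. The closest result is due to Blanchard, Carpentier and Zadorozhnyi \cite{BCZ}. By a dyadic decomposition of $\Z^d$, they obtain Hoeffding and Burkholder inequalities for real unweighted sums over rectangles when the dependence decays like $r^{-\alpha}$ with $\alpha>d/2$. None of these works proves an MDP.

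Our first aim is to show that the gain in (\ref{mcleish}) needs no structure on the index set. We describe the dependence by one function $D$, a generalized degree, and prove a Hoeffding inequality for all weighted sums with constant $120\int_0^1\sqrt D$. With the same information, Rio's method gives a constant of order $(\int_0^1D)^{1/2}$. Our constant is optimal for every $D$, up to an absolute factor. The inequality is dimension-free, and it has versions for moments and for matrices.

Our second aim is the exact exponent. In the same generality, we bound the difference between $\log\E e^{S(a)}$ and $\frac12\E S(a)^2$ from both sides. This gives the functional MDP at all speeds, and extends Theorem \ref{known} to nonstationary weighted sums on any index set. To our knowledge the resulting MDP is new for real stationary fields on $\Z^2$, and the application to the Kolmogorov--Smirnov statistic is new on $\Z$. On the line, \cite{Dede} also allows cancellations in $\E(X_1+\dots+X_n\mid\mathcal F_0)$ and non-adapted sequences. We do not recover these two refinements.

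The proofs use no blocks and no martingale approximation. As in \cite{Rio,Dedecker,Delyon}, we add one variable at a time and remove its neighbours in a telescoping sum. The new point is to run the induction over all weights at once. The induction hypothesis then detects the cancellation among the removed variables. For the lower bound we follow a penalized maximum over the weights, a device borrowed from the sup-convolution of viscosity theory \cite{CIL}.

The results are stated in Section 2, applied in Section 3 and proved in Section 4. The letters $C$ and $c$ denote positive constants, which are absolute unless a dependence is indicated.

\section{Main Results}

Fix any total order on $I$. For $N\subset\{j:j<i\}$, let
\[
\G_i(N)=\sigma(X_j:\ j<i,\ j\notin N).
\]

\begin{defn}\label{profile}
A \emph{system of degree at most $D$} is a family of sets $N_i\subset\{j:j<i\}$, $i\in I$, such that each $N_i$ has at most $D$ elements and each $j$ belongs to at most $D$ of the sets $N_i$.

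A nonincreasing function $D:(0,1]\to[1,\infty)$ is an \emph{$\LL^p$-profile} of $(X_i)$ if $\|X_i\|_p\le1$ for all $i$, and there are systems $(N_i(s))_{i\in I}$ of degree at most $D(s)$, growing as $s$ decreases, such that
\begin{equation}\label{H1}
\big\|\E\big(X_i\mid\G_i(N_i(s))\big)\big\|_p\le s\qquad\text{for all }i\in I,\ s\in(0,1].
\end{equation}
We set
\[
\Delta(s)=\int_0^s\sqrt{D(u)}\,du,\qquad \Delta=\Delta(1).
\]
\end{defn}

Conditioning on fewer variables preserves (\ref{H1}). So a bound given all the variables outside a neighbourhood of $i$ implies (\ref{H1}) for every order. Martingale differences have profile $1$, and a dependency graph of maximal degree $D$ gives the constant profile $D$.

\subsection{A Hoeffding inequality}

\begin{thm}\label{hoeffding}
Assume that $\Delta<\infty$, and let $K=120\Delta$.
\begin{enumerate}
\item[$i.$] If $D$ is an $\LL^\infty$-profile, then $\E\cosh\|S(a)\|\le\exp(K^2|a|^2)$. Hence, for $x>0$,
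\[
\PP(\|S(a)\|\ge x)\le2\exp\Big(-\frac{x^2}{4K^2|a|^2}\Big).
\]
\item[$ii.$] If $D$ is an $\LL^p$-profile with $2\le p<\infty$, then $\|S(a)\|_p\le K\sqrt p\,|a|$.
\item[$iii.$] If the $X_i$ are Hermitian $q\times q$ matrices and $D$ is an $\LL^\infty$-profile for the operator norm, then
\[
\PP(\|S(a)\|_{\rm op}\ge x)\le2q\exp\Big(-\frac{x^2}{4K^2|a|^2}\Big).
\]
\end{enumerate}
\end{thm}

For $D=1$, parts $i$ and $iii$ are, up to constants, the martingale inequalities of Pinelis \cite{Pinelis} and Tropp \cite{Tropp}. The next proposition shows that $\Delta$ is the right quantity. On $\Z^d$, $|j|$ denotes the supremum norm.

\begin{prop}\label{sharp}
\begin{enumerate}
\item[$i.$] Every nonincreasing $D:(0,1]\to[1,\infty)$, with $\Delta$ finite or not, is an $\LL^\infty$-profile of a stationary real sequence such that
\[
\liminf_n n^{-1}\E(X_1+\dots+X_n)^2\ge\Delta^2/(4\pi).
\]
\item[$ii.$] For every $d\ge1$ there is a stationary real field on $\Z^d$, bounded by $1$, such that
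\[
\|\E(X_0\mid X_j,|j|\ge r)\|_\infty\le r^{-d/2}\qquad(r\ge1),
\]
such that $\E(X_0X_k\mid X_j,|j|\ge r)\to\E X_0X_k$ in $\LL^\infty$ for each $k$, and such that
\[
\PP\Big(\Big|\sum_{i\in\{1,\dots,n\}^d}X_i\Big|\ge c_d\sqrt{n^d\log n}\Big)\ge c_d>0\qquad(n\ge2).
\]
\end{enumerate}
\end{prop}

In $ii$, the sums divided by $n^{d/2}$ satisfy no Hoeffding inequality, and no MDP with speed $(\log n)^{-1/2}$.

\subsection{The Laplace transform}

\begin{thm}\label{laplace}
Let $D$ be an $\LL^\infty$-profile with $\Delta<\infty$. Let $s\in(0,1]$, $\eta\ge0$ and $D'\ge D(s)$. Let $(N_i')$ be a system of degree at most $D'$ with $N_i(s)\subset N'_i$, and put
\[
\varepsilon=\Delta^{4/3}\Delta(s)^{2/3}+\eta D(s)+|a|_\infty D'^2 .
\]
\begin{enumerate}
\item[$i.$] If the $X_i$ are real and $\|\E(X_iX_j\mid\G_i(N_i'))-\E X_iX_j\|_\infty\le\eta$ for all $i$ and all $j\in N_i(s)\cup\{i\}$, then
\[
\Big|\log\E e^{S(a)}-\tfrac12\E S(a)^2\Big|\le C\varepsilon|a|^2 .
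\]
\item[$ii.$] If the $X_i$ are $\HH$-valued and $\E(\|X_i\|\mid\G_i(N_i'))\le\eta$ for all $i$, then
\[
\log\E\cosh\|S(a)\|\le C\varepsilon|a|^2 .
\]
\end{enumerate}
\end{thm}

One makes $\varepsilon$ small by choosing first $s$, then $\eta$, then $|a|_\infty$. No upper bound on $|a|$ is required, which is why all speeds are reached.

\subsection{The Moderate Deviation Principle}

Let $P_k$ be the projection on the span of $e_1,\dots,e_k$. We use two more conditions.
\begin{enumerate}
\item[(A)] Let $h(x,y)$ be $\|x\|^2$ or one of the functions $\langle x,e_k\rangle\langle y,e_l\rangle$. For all $s\in(0,1]$ and $\eta>0$ there is a system $(N_i')$ of finite degree, with $N_i(s)\subset N_i'$, such that for all $i$ and all $j\in N_i(s)\cup\{i\}$,
\[
\|\E(h(X_i,X_j)\mid\G_i(N'_i))-\E h(X_i,X_j)\|_\infty\le\eta .
\]
\item[(B)] $\sup_i\E\|X_i-P_kX_i\|^2\to0$ as $k\to\infty$.
\end{enumerate}
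Condition (A) plays the role of the second hypothesis of Theorem \ref{known}. Some such condition is needed even for martingale differences, see \cite{DMPU}. Condition (B) holds when the $X_i$ have the same law.

Let $(T,\mathsf d)$ be a compact metric space whose covering numbers satisfy $\int_0^1\sqrt{\log\mathcal N(T,\mathsf d,u)}\,du<\infty$. For each $n$, let $a^n(t)$, $t\in T$, be weights supported by a common finite set, with
\[
\sup_{n,t}|a^n(t)|<\infty,\qquad|a^n(t)-a^n(t')|\le\mathsf d(t,t').
\]
We regard $Z_n(t)=S(a^n(t))$ as an element of $C_\HH(T)$, with the uniform norm. The case of a single sum is that of a one-point space $T$.

\begin{thm}\label{mdp}
Assume that $(X_i)$ has an $\LL^\infty$-profile with $\Delta<\infty$, that {\rm(A)} and {\rm(B)} hold, and that the limits
\[
\Gamma(t,u;t',u')=\lim_n\E\langle Z_n(t),u\rangle\langle Z_n(t'),u'\rangle
\]
exist for all $t,t'\in T$ and $u,u'\in\HH$. Let $v_n\to0$ with $|a^n(t)|_\infty^2/v_n\to0$ for each $t$. Then $(Z_n)$ satisfies the MDP in $C_\HH(T)$ with speed $v_n$ and good rate function
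\[
J(\phi)=\sup\Big\{\sum_l\langle u_l,\phi(t_l)\rangle-\frac12\sum_{l,l'}\Gamma(t_l,u_l;t_{l'},u_{l'})\Big\},
\]
where the supremum is over all finite families $(t_l,u_l)$ in $T\times\HH$.
\end{thm}

\section{Applications}

\subsection{Graphs}

Let $I$ be the vertex set of a graph whose balls of radius $r$ have at most $V(r)$ vertices, where $V$ is nondecreasing and $V(0)=1$. Let $\|X_i\|\le1$, and suppose that
\[
\theta(r)=\sup_i\|\E(X_i\mid X_j,\ j<i,\ \operatorname{dist}(i,j)\ge r)\|_\infty
\]
tends to $0$. Put $r(s)=\min\{r\ge1:\theta(r)\le s\}$ and $N_i(s)=\{j<i:\operatorname{dist}(i,j)<r(s)\}$. Then $D(s)=V(r(s)-1)$ is a profile. Since $r<r(s)$ if and only if $\theta(r)>s$,
\begin{equation}\label{graph}
\Delta=1+\sum_{r\ge1}\big(\sqrt{V(r)}-\sqrt{V(r-1)}\big)\theta(r).
\end{equation}
So it suffices that $\theta$ decays slightly faster than $V^{-1/2}$. The graph may be an expander or have exponential growth. For instance, suppose that $\theta(r)=O(V(r)^{-\alpha})$ with $\alpha>1/2$ and that $V(r+1)/V(r)$ is bounded. Then the average of $n$ variables is of order $n^{-1/2}$. The bound of \cite{ACN}, with chromatic numbers estimated by $V$, gives the order $n^{-\alpha/(2\alpha+1)}$.

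\subsection{Random fields}

Let $(X_i)_{i\in\Z^d}$ be a stationary $\HH$-valued field with $\|X_0\|\le1$. We use the lexicographic order and write $\G(r)=\sigma(X_j:j<0,\ |j|\ge r)$. For $t\in[0,1]^d$, let $[0,t]=\prod_k[0,t_k]$ and
\[
Z_n(t)=n^{-d/2}\sum_{i}\operatorname{vol}\big([0,nt]\cap(i-[0,1]^d)\big)X_i .
\]

\begin{cor}\label{fields}
Assume that
\begin{equation}\label{dhalf}
\sum_{r\ge1}r^{d/2-1}\|\E(X_0\mid\G(r))\|_\infty<\infty .
\end{equation}
Assume also that, for each $j\le0$ and each $h$ in {\rm(A)}, $\E(h(X_0,X_j)\mid\G(r))$ converges in $\LL^\infty$ to $\E h(X_0,X_j)$. Then
\[
\langle Qu,u'\rangle=\lim_{r\to\infty}\sum_{|j|<r}\E\langle X_0,u\rangle\langle X_j,u'\rangle
\]
defines a nonnegative operator $Q$. Whenever $v_n\to0$ and $n^dv_n\to\infty$, the sequence $(Z_n)$ satisfies the MDP in $C_\HH([0,1]^d)$ with good rate function
\[
J(\phi)=\inf\Big\{\frac12\int_{[0,1]^d}\|g\|^2:\ \phi(t)=\int_{[0,t]}Q^{1/2}g\ \text{ for all }t\Big\}.
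\]
\end{cor}

By Proposition \ref{sharp}, the exponent $d/2$ cannot be lowered. The hypotheses hold for centered functions, bounded by $1$, of a stationary field whose non-uniform $\phi$-mixing coefficients satisfy $\sum r^{d/2-1}\phi_{\infty,1}(r)<\infty$ and $\phi_{\infty,2}(r)\to0$. This includes the translation-invariant Gibbs measures that satisfy weak spatial mixing.

In \cite{BCZ}, $X_i$ is conditioned on the $X_j$ with $\max_k(i_k-j_k)\ge r$. If the sites are ordered by the sum of their coordinates, at most $(dr)^d$ predecessors are left out, so Theorem \ref{hoeffding} covers this setting. It extends the polynomial bounds of \cite{BCZ} to all weights and all domains. At the critical decay $r^{-d/2}$ on a cube of $\nu$ sites, it replaces their factor $(\log\nu)^{d/2+1}$ by $\log\nu$.

\subsection{The empirical distribution function}

Let $(Y_i)_{i\in\Z^d}$ be a stationary real field with continuous distribution function $F$, and now let $\G(r)=\sigma(Y_j:j<0,\ |j|\ge r)$. Following Dedecker and Prieur \cite{DP}, put
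\[
\tilde\phi(r)=\sup_y\|\PP(Y_0\le y\mid\G(r))-F(y)\|_\infty .
\]
For a finite set $A\subset\Z^d$, let
\[
\mathbb G_A(y)=(\#A)^{-1/2}\sum_{i\in A}\big(\mathbf 1_{Y_i\le y}-F(y)\big),
\]
and write $\mathbb G_n$ when $A=\{1,\dots,n\}^d$.

\begin{cor}\label{ks}
Assume that $\tilde\phi(r)=O(r^{-\alpha})$ for some $\alpha>d/2$.
\begin{enumerate}
\item[$i.$] There is $c>0$, depending only on $d$ and on the bound for $\tilde\phi$, such that $\PP(\sup_y|\mathbb G_A(y)|\ge x)\le5e^{-cx^2}$ for all finite $A$ and all $x>0$.
\item[$ii.$] Assume also that $\PP(Y_0\le y,Y_j\le y'\mid\G(r))$ converges in $\LL^\infty$ to a constant, for all $y,y'$ and $j\le0$. Then $\mathbb G_n$ converges in distribution in $\ell^\infty(\R)$ to a centered Gaussian process $\mathbb G$. If $v_n\to0$ and $n^dv_n\to\infty$, then for $x>0$,
\[
\lim_nv_n\log\PP\Big(\sqrt{v_n}\sup_y|\mathbb G_n(y)|\ge x\Big)=-\frac{x^2}{2\sup_y\E\mathbb G(y)^2}.
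\]
\end{enumerate}
Both conclusions can fail when $\alpha=d/2$.
\end{cor}

For $d=1$, the MDP in \cite{Dede} concerns the $\LL^2$-norm of $\mathbb G_n$, and the criterion of \cite{DP} for Donsker's theorem asks for a summable rate.

\section{Proofs}

\subsection{Notation and a telescoping bound}\label{notation}

For Theorems \ref{hoeffding} and \ref{laplace} we may restrict the family to the support of the weights, so let $I=\{1,\dots,n\}$. Put $N_i^0=\emptyset$, and $N_i^m=N_i(2^{-m})$, $D_m=D(2^{-m})$ for $m\ge1$. By monotonicity of $D$, for $M\ge0$,
\begin{equation}\label{dyadic}
2\Delta\le\sum_{m\ge0}2^{-m}\sqrt{D_{m+1}},\qquad\sum_{m\ge M}2^{-m}\sqrt{D_{m+1}}\le4\Delta(2^{-M-1}).
\end{equation}
For $b\in\R^n$ let $S_i(b)=\sum_{j\le i}b_jX_j$. When $i$ is fixed, we write
\[
S^m=\sum_{j<i,\ j\notin N_i^m}b_jX_j,\qquad r_m(b)=\Big(\sum_{j\in N_i^{m+1}}b_j^2\Big)^{1/2},
\]
so that $S^0=S_{i-1}(b)$. Define
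\[
R_i^M(b)=\sum_{m\ge M}2^{-m}r_m(b),\qquad
\rho_i^M(b)=\sum_{m\ge M}2^{-m}\Big(\sqrt{D_{m+1}}\,b_i^2+\frac{r_m(b)^2}{\sqrt{D_{m+1}}}\Big),
\]
and omit the superscript when $M=0$. For all $b,b'$ and $h>0$,
\begin{equation}\label{amgm}
2|b'_i|R_i^M(b)\le h\rho_i^M(b')+h^{-1}\rho_i^M(b),\qquad
\rho_i(b)\ge2\Delta b_i^2,\qquad R_i(b)\le4\Delta|b|_\infty .
\end{equation}
A \emph{diagonal form} is a function $\sum_jw_jb_j^2$ with $w_j\ge0$, and its \emph{size} is $\max_jw_j$. Each $j$ lies in at most $D_{m+1}$ of the sets $N_i^{m+1}$. Hence
\begin{equation}\label{size}
\textstyle\sum_i\rho_i^M\ \text{ is a diagonal form of size at most }8\Delta(2^{-M-1}).
\end{equation}

Both $S^m$ and $S^{m+1}$ are $\G_i(N_i^m)$-measurable, and $\|\E(X_i\mid\G_i(N^m_i))\|_p\le2^{-m}$. Let $\Psi$ be a map with values in the dual space, and let $p'$ be the exponent conjugate to $p$. Telescoping gives, for $M\le\mu$,
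\begin{equation}\label{tele}
|\E\Psi(S^M)[X_i]|\le\sum_{M\le m<\mu}2^{-m}\|\Psi(S^m)-\Psi(S^{m+1})\|_{p'}+2^{-\mu}\|\Psi(S^\mu)\|_{p'} .
\end{equation}
The sum $S^\mu$ takes finitely many forms, so the last term disappears when $\mu\to\infty$.

Below, $\Phi$ is one of the convex functions $e^x$ on $\R$, $\cosh\|x\|$ on $\HH$, or $\Tr e^x$ on Hermitian matrices with the operator norm. Lemma \ref{potential} in the Appendix shows that
\begin{gather}
\|\Phi^{(k)}(x)\|\le\Phi(x)\quad(k=1,2,3),\qquad\Phi(x+y)\le e^{\|y\|}\Phi(x),\label{P1}\\
\|\Phi'(x+\tau y)-\Phi'(x)\|\le2\tau\big(\Phi(x+2y)+\Phi(x-2y)\big)\quad(0\le\tau\le1).\label{P2}
\end{gather}
It matters that $\|y\|$ does not appear in (\ref{P2}). We put $F_i(b)=\E\Phi(S_i(b))$. When $\|X_i\|\le1$, (\ref{P1}) and Taylor's formula give
\begin{equation}\label{taylor}
F_i(b)\le
\begin{cases}
(1+\frac e2b_i^2)F_{i-1}(b)+|b_i|\,|\E\Phi'(S^0)[X_i]|&\text{if }|b_i|\le1,\\
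e^{b_i^2}F_{i-1}(b)&\text{if }|b_i|>1.
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{hoeffding}}

Let $W_i=15K\sum_{k\le i}\rho_k$. By (\ref{size}), this diagonal form has size at most $120K\Delta=K^2$.

\subsubsection{Exponential bounds}
We prove by induction on $i$ that
\begin{equation}\label{ind}
F_i(b)\le\Phi(0)e^{W_i(b)}\qquad\text{for all }b\in\R^n .
\end{equation}
Parts $i$ and $iii$ then follow from Markov's inequality.

The case $i=0$ is trivial. Assume (\ref{ind}) for $i-1$, fix $b$, and put $B=\Phi(0)e^{W_{i-1}(b)}$. Setting weights to zero decreases $W_{i-1}$, so $\E\Phi(S^m)\le B$ for every $m$. We claim that
\begin{equation}\label{claim}
\E\|\Phi'(S^m)-\Phi'(S^{m+1})\|\le8eKr_m(b)B .
\end{equation}
Let $\tau=2Kr_m(b)$. If $\tau=0$ there is nothing to prove. If $\tau>1$, the left side is at most $2B\le2\tau B$. Otherwise, apply (\ref{P2}) with
\begin{equation}\label{xy}
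x=S^{m+1},\qquad y=(S^m-S^{m+1})/\tau .
\end{equation}
The vectors $x\pm2y$ are again sums $S_{i-1}(b')$. Their weights equal $b_j$ outside $N_i^{m+1}$, $\pm2b_j/\tau$ on $N_i^{m+1}\setminus N_i^m$, and $0$ on $N_i^m$. Thus
\begin{equation}\label{cost}
W_{i-1}(b')\le W_{i-1}(b)+4K^2r_m(b)^2/\tau^2 .
\end{equation}
The last term equals $1$, so $\E\Phi(x\pm2y)\le eB$ by the induction hypothesis. This proves (\ref{claim}).

By (\ref{tele}), $|\E\Phi'(S^0)[X_i]|\le8eKR_i(b)B$. If $|b_i|\le1$, then (\ref{taylor}) and (\ref{amgm}) give
\[
F_i(b)\le B\big(1+(4eK+e/4)\rho_i(b)\big)\le Be^{15K\rho_i(b)} .
\]
If $|b_i|>1$, the same bound follows from the second line of (\ref{taylor}). This proves (\ref{ind}).

\subsubsection{Moment bounds}
We prove by induction that $\|S_i(b)\|_p^2\le pW_i(b)$ for all $b$. Put $U^2=pW_{i-1}(b)$. If $p|b_i|\ge U$, then
\[
\|S_i(b)\|_p^2\le(U+|b_i|)^2\le U^2+(2p+1)b_i^2\le pW_i(b).
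\]
Suppose that $p|b_i|<U$, and let $\psi(x)=\|x\|^p$ and $\tau=2pKr_m(b)/U$. If $0<\tau\le1$, take $x,y$ as in (\ref{xy}). By (\ref{cost}), $\|x\pm2y\|_p^2\le U^2(1+1/p)$. So inequality (\ref{P3}) in the Appendix gives
\[
\|\psi'(S^m)-\psi'(S^{m+1})\|_{p'}\le4\sqrt e\,p\tau U^{p-1}=8\sqrt e\,p^2Kr_m(b)U^{p-2}.
\]
This also holds for $\tau=0$, and for $\tau>1$, since the left side is at most $2pU^{p-1}$. By Taylor's formula, H\"older's inequality and (\ref{tele}),
\begin{align*}
\E\psi(S_i(b))&\le U^p+8\sqrt e\,p^2K|b_i|R_i(b)U^{p-2}+\tfrac12p^2b_i^2(U+|b_i|)^{p-2}\\
&\le U^p+(4\sqrt eK+e/4)\,p^2U^{p-2}\rho_i(b)\\
&\le\big(U^2+15pK\rho_i(b)\big)^{p/2}.
\end{align*}
This completes the induction and proves $ii$. \hfill$\square$

\medskip
For real variables with an $\LL^\infty$-profile, part $ii$ gives $\E|S^m-S^{m+1}|\le\sqrt2Kr_m(b)$. So (\ref{tele}) with $\Psi(x)=x$ yields the covariance bound
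\begin{equation}\label{cov}
|\E X_iS^M|\le C\Delta R_i^M(b).
\end{equation}

\subsection{Proof of Theorem \ref{laplace}}

\subsubsection{Choice of the parameters}
Put
\[
t=|a|_\infty,\qquad\delta=\varepsilon/\Delta^2,\qquad\kappa=C_0\Delta/\sqrt\delta .
\]
The absolute constant $C_0\ge1$ is chosen after Lemma \ref{step}, and until then the constants $C$ do not depend on it. We may assume that $\delta\le1/(64C_0^2)$. Otherwise the theorem follows from (\ref{ind}), Theorem \ref{hoeffding}~$ii$ and Jensen's inequality.

The definition of $\varepsilon$ gives $\Delta(s)\le\delta^{3/2}\Delta$. Hence $D'\ge D(s)\ge(\Delta-\Delta(s))^2\ge\Delta^2/4$. Since $tD'^2\le\delta\Delta^2$, we get
\begin{equation}\label{small}
tD'\le4\delta\le1/16,\qquad\kappa^2t^2D(s)\le64C_0^2\delta\le1 .
\end{equation}
From now on $t$, $\varepsilon$, $\delta$ and $\kappa$ are fixed, and $a$ may be any vector with $|a|_\infty\le t$. Define $M\ge0$ by $2^{-M-1}<s\le2^{-M}$. Then $N_i^M\subset N_i(s)$, and $\sum_i\rho^M_i$ has size at most $8\Delta(s)$.

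In case $i$, take $\Phi=\exp$ and $\gamma_{ij}=\E X_iX_j$. In case $ii$, take $\Phi=\cosh\|\cdot\|$ and $\gamma_{ij}=0$. In both cases, for $j\in N_i^M\cup\{i\}$ and any bounded $\G_i(N_i')$-measurable $V$,
\begin{equation}\label{second}
\big|\E\Phi''(V)[X_i,X_j]-\gamma_{ij}\E\Phi(V)\big|\le\eta\,\E\Phi(V).
\end{equation}
Put
\[
q_i(b)=b_i\sum_{j\in N_i^M}\gamma_{ij}b_j+\tfrac12\gamma_{ii}b_i^2 .
\]
In case $i$ the inner sum is $\E X_i(S^0-S^M)$, which is at most $C\Delta R_i(b)$ in absolute value by (\ref{cov}). So in both cases (\ref{amgm}) gives, for every $z\in\R^n$,
\begin{equation}\label{q}
\begin{gathered}
|q_i(a+z)-q_i(a)|\le C\Delta\big(\delta\rho_i(a)+\delta^{-1}\rho_i(z)\big),\\
|q_i(a)|\le C\min\{\Delta\rho_i(a),\ \Delta^2t^2\}.
\end{gathered}
\end{equation}
Also $|q_i(a)|\le t^2(D'+1)\le1/4$. The errors will be measured by
\begin{align*}
\lambda_i(b)&=\eta\Big(D(s)b_i^2+\sum_{j\in N_i^M}b_j^2\Big)+tD'\Big(b_i^2+\sum_{j\in N_i'}b_j^2\Big),\\
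g_i&=\delta\Delta\rho_i(a)+\kappa\rho_i^M(a)+\lambda_i(a),\\
f_i(z)&=(\Delta/\delta+\kappa)\rho_i(z)+\lambda_i(z).
\end{align*}
The form $\sum_i\lambda_i$ has size at most $2\varepsilon$, and $\kappa\Delta(s)\le C_0\varepsilon$. With (\ref{size}), this shows that
\begin{equation}\label{budget}
\textstyle\sum_ig_i\le18C_0\,\varepsilon|a|^2,\qquad\sum_if_i\ \text{ has size at most }18\kappa^2/C_0 .
\end{equation}

\subsubsection{A technical lemma}

\begin{lem}\label{step}
There is an absolute constant $C_1\ge1$, independent of $C_0$, with the following property. Let $w$ be a diagonal form of size at most $2\kappa^2$, let $\Lambda>0$, and assume that
\[
F_{i-1}(b')\le\Lambda e^{w(b'-a)}\qquad\text{for all }b'\in\R^n .
\]
Let $b=a+z$, $B=\Lambda e^{w(z)}$ and $h=C_1(g_i+f_i(z))$. Then
\begin{equation}\label{stepa}
|F_i(b)-(1+q_i(a))F_{i-1}(b)|\le hB\qquad\text{if }|z_i|\le t,
\end{equation}
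and for every $z$,
\begin{equation}\label{stepb}
F_i(b)\le Be^{q_i(a)+h}.
\end{equation}
\end{lem}

\noindent\textit{Proof of Lemma \ref{step}}.
If $b'$ agrees with $b$ outside a set $N$, the hypothesis gives
\begin{equation}\label{ratio}
F_{i-1}(b')\le B\exp\Big(2\kappa^2\sum_{j\in N}(b'_j-a_j)^2\Big).
\end{equation}

\textit{The distant variables.} We first show that, for $L=0$ and $L=M$,
\begin{equation}\label{far}
|\E\Phi'(S^L)[X_i]|\le C\kappa B\big(R_i^L(a)+R_i^L(z)\big).
\end{equation}
Let $\mu\le\infty$ be the first $m\ge L$ with $\kappa r_m(a)>1$. For finite $m$ with $L\le m\le\mu$ we have $\kappa^2\sum_{j\in N_i^m}a_j^2\le1$. Indeed, this is (\ref{small}) when $m=L$, and it is the definition of $\mu$ when $m>L$. By (\ref{ratio}), $\E\Phi(S^m)\le e^2B$ for these $m$.

Let $L\le m<\mu$ and $\tau=\kappa r_m(b)$. If $0<\tau\le1$, take $x,y$ as in (\ref{xy}). The weights $b'$ of $x\pm2y$ agree with $b$ outside $N_i^{m+1}$, and $r_m(b'-a)\le3/\kappa$. So $\E\Phi(x\pm2y)\le e^{18}B$, and (\ref{P2}) gives
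\[
\E\|\Phi'(S^m)-\Phi'(S^{m+1})\|\le C\tau B\le C\kappa B\big(r_m(a)+r_m(z)\big).
\]
This also holds for $\tau=0$, and for $\tau>1$, since the left side is at most $2e^2B$. If $\mu<\infty$, the last term in (\ref{tele}) is at most $2^{-\mu}e^2B\le2^{-\mu}e^2\kappa r_\mu(a)B$. This proves (\ref{far}).

\textit{The case $|z_i|\le t$.} Here $|b_i|\le2t\le1$. Put
\[
\ell=|b_i|+\sum_{j\in N_i'}|b_j|,\qquad\ell_0=|b_i|+\sum_{j\in N_i^M}|b_j|,\qquad V=\sum_{j<i,\ j\notin N'_i}b_jX_j .
\]
Suppose first that $\ell\le1$. The points $S^M$, $S^0$ and $S_i(b)$ lie within distance $\ell$ of $V$. By Taylor's formula and (\ref{P1}),
\begin{align*}
\Phi(S_i(b))-\Phi(S^0)={}&b_i\Phi'(S^M)[X_i]+b_i\sum_{j\in N_i^M}b_j\Phi''(V)[X_i,X_j]\\
&+\tfrac12b_i^2\Phi''(V)[X_i,X_i]+O\big(|b_i|\ell^2\Phi(V)\big).
\end{align*}
Take expectations and use (\ref{second}). Since $\E\Phi(V)=(1+O(\ell))F_{i-1}(b)$, $|q_i(b)|\le|b_i|\ell$ and $F_{i-1}(b)\le B$, we obtain
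\begin{multline}\label{local}
|F_i(b)-(1+q_i(b))F_{i-1}(b)|\\
\le|b_i|\,|\E\Phi'(S^M)[X_i]|+CB\big(\eta|b_i|\ell_0+|b_i|\ell^2\big).
\end{multline}
If $\ell>1$, then (\ref{local}) still holds, because $|F_i(b)-F_{i-1}(b)|\le2|b_i|B$ and $|q_i(b)|\le|b_i|\ell$.

By (\ref{far}) and (\ref{amgm}), the first term on the right of (\ref{local}) is at most $C\kappa B(\rho_i^M(a)+\rho_i^M(z))$. By the Cauchy--Schwarz inequality and $|b_i|\le2t$, the second is at most $CB\lambda_i(b)\le2CB(\lambda_i(a)+\lambda_i(z))$. Replacing $q_i(b)$ by $q_i(a)$ with (\ref{q}) gives (\ref{stepa}). Since $1+q_i(a)\ge0$, (\ref{stepb}) follows in this case.

\textit{The case $|z_i|>t$.} Now $|b_i|\le2|z_i|$ and $R_i(a)\le4\Delta|z_i|$. By (\ref{taylor}), (\ref{far}) with $L=0$, and (\ref{amgm}), we have $F_i(b)\le Be^{C\kappa\rho_i(z)}$. By (\ref{q}), $|q_i(a)|\le C\Delta^2z_i^2\le C\Delta\rho_i(z)$. These two bounds give (\ref{stepb}). \hfill$\square$

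\medskip
We now fix $C_0=144C_1$. By (\ref{budget}), the form $8C_1\sum_if_i$ has size at most $\kappa^2$. Moreover $\kappa^2\ge K^2/\delta$. Write $q(a)=\sum_iq_i(a)$.

\subsubsection{The upper bound}
By (\ref{stepb}) and induction on $i$, for all $b$,
\[
F_i(b)\le\exp\Big(\sum_{k\le i}\big(q_k(a)+C_1g_k+C_1f_k(b-a)\big)\Big).
\]
Taking $i=n$ and $b=a$ gives
\begin{equation}\label{upper}
\log F_n(a)\le q(a)+C\varepsilon|a|^2 .
\end{equation}
In case $ii$ we have $q=0$, and the proof is complete.

\subsubsection{The lower bound}
We are in case $i$. To use (\ref{stepa}) from below, we need a point $b$ at which $F_{i-1}(b)=B$. Define
\[
w_i(z)=\kappa^2|z|^2+8C_1\sum_{k>i}f_k(z),\qquad\Lambda_i=\max_bF_i(b)e^{-w_i(b-a)} .
\]
The maximum is attained because $F_i(b)\le\exp\sum_j|b_j|$. We have $\Lambda_0=1$.

Let $b=a+z$ be a maximizer for $\Lambda_{i-1}$. Since $F_{i-1}$ does not depend on $b_i$, we have $z_i=0$. Lemma \ref{step} applies with $w=w_{i-1}$ and $\Lambda=\Lambda_{i-1}$, and now $B=F_{i-1}(b)$. We claim that
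\begin{equation}\label{lowstep}
F_i(b)\ge F_{i-1}(b)\,e^{q_i(a)-8h}.
\end{equation}
If $h\ge1/4$, this follows from $F_i(b)\ge e^{-t}F_{i-1}(b)$. If $h<1/4$, note that
\[
q_i(a)^2\le t^2\Big(|a_i|+\sum_{j\in N_i'}|a_j|\Big)^2\le2t\lambda_i(a)\le h .
\]
Then (\ref{lowstep}) follows from (\ref{stepa}) and the inequality $\log(1+u)\ge u-u^2$ for $|u|\le1/2$.

The decrease $w_{i-1}(z)-w_i(z)=8C_1f_i(z)$ of the penalty compensates exactly the part of $8h$ that depends on $z$. Hence
\[
\Lambda_i\ge F_i(b)e^{-w_i(z)}\ge\Lambda_{i-1}e^{q_i(a)-8C_1g_i},
\]
and so $\log\Lambda_n\ge q(a)-C\varepsilon|a|^2$.

It remains to remove the penalty. The function $G=\log F_n$ is convex, and $G(b)\le K^2|b|^2$ by (\ref{ind}). Therefore
\[
G(a+z)\le(1-\delta)G\Big(\frac a{1-\delta}\Big)+\delta G\Big(\frac z\delta\Big)\le(1-\delta)G\Big(\frac a{1-\delta}\Big)+\kappa^2|z|^2 .
\]
Thus $(1-\delta)G(a/(1-\delta))\ge\log\Lambda_n\ge q(a)-C\varepsilon|a|^2$. Apply this to $(1-\delta)a$ in place of $a$. Since $\delta|q(a)|\le C\varepsilon|a|^2$ by (\ref{q}) and (\ref{size}), we get
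\begin{equation}\label{lower}
G(a)\ge q(a)-C\varepsilon|a|^2 .
\end{equation}

Finally, $\frac12\E S(a)^2-q(a)=\sum_ia_i\E X_iS^M$, where $S^M$ is formed with the weights $a$ and the index $i$. By (\ref{cov}), (\ref{amgm}) and (\ref{size}),
\begin{equation}\label{trunc}
\sum_i|a_i|\,|\E X_iS^M|\le C\Delta\sum_i|a_i|R_i^M(a)\le C\Delta\,\Delta(s)|a|^2 .
\end{equation}
As $\Delta\,\Delta(s)\le\varepsilon$, part $i$ follows from (\ref{upper}), (\ref{lower}) and (\ref{trunc}). \hfill$\square$

\subsection{Proof of Theorem \ref{mdp}}

The bound in (A) is preserved when $N_i'$ is enlarged. So one system of finite degree serves for any finite set of functions $h$.

\subsubsection{Finite-dimensional laws}
Fix finitely many $t_l\in T$ and $u_l\in P_k\HH$, and put $u_i^n=\sum_la_i^n(t_l)u_l$. Then
\[
\sum_l\langle u_l,Z_n(t_l)\rangle=\sum_i\|u^n_i\|\,\xi_i,\qquad\xi_i=\langle u_i^n,X_i\rangle/\|u_i^n\|,
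\]
with $\xi_i=0$ if $u_i^n=0$. The real family $(\xi_i)$ has profile $D$. By (A), it satisfies the hypothesis of Theorem \ref{laplace}~$i$ for any given $s$ and $\eta>0$, with a system independent of $n$. Apply that theorem with the weights $\|u_i^n\|/\sqrt{v_n}$, whose maximum tends to $0$. Letting $n\to\infty$, then $\eta\to0$, then $s\to0$, we obtain
\begin{equation}\label{GE}
v_n\log\E\exp\Big(v_n^{-1/2}\sum_l\langle u_l,Z_n(t_l)\rangle\Big)\longrightarrow\frac12\sum_{l,l'}\Gamma(t_l,u_l;t_{l'},u_{l'}).
\end{equation}

\subsubsection{Exponential tightness}
By Theorem \ref{hoeffding}, the increments of $Z_n$ are subgaussian with respect to $\mathsf d$, uniformly in $n$. We use Dudley's chaining bound \cite[Theorem 2.2.4]{VW}, whose proof is unchanged for Hilbert-valued processes. It gives a function $\omega$, independent of $n$, with $\omega(0+)=0$ and
\begin{equation}\label{modulus}
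\PP\Big(\sup_{\mathsf d(t,t')\le\delta}\|Z_n(t)-Z_n(t')\|>x\Big)\le2e^{-x^2/\omega(\delta)^2}.
\end{equation}

Next, the family $\tilde X_i=X_i-P_kX_i$ has profile $D$, and $\|\tilde X_i\|^2=\|X_i\|^2-\sum_{l\le k}\langle X_i,e_l\rangle^2$. Given $s$ and $\eta>0$, use (B) to choose $k$ with $\sup_i\E\|\tilde X_i\|^2\le\eta^2/2$. Then use (A) to choose $(N_i')$ with $\E(\|\tilde X_i\|^2\mid\G_i(N_i'))\le\eta^2$. Theorem \ref{laplace}~$ii$ and Markov's inequality give, for each $t$ and $x>0$,
\begin{equation}\label{flat}
\lim_{k\to\infty}\limsup_nv_n\log\PP\big(\sqrt{v_n}\|Z_n(t)-P_kZ_n(t)\|>x\big)=-\infty .
\end{equation}

Let $x,L>0$. Take a finite $\delta$-net $(t_l)$ of $T$ and a continuous partition of unity $(\chi_l)$ subordinate to the balls of radius $\delta$ around its points. Choose $\delta$ by (\ref{modulus}) and then $k$ by (\ref{flat}). Outside an event of probability $O(e^{-L/v_n})$, the function $\sqrt{v_n}Z_n$ is within $2x$ of $\sqrt{v_n}\sum_l\chi_lP_kZ_n(t_l)$. By Theorem \ref{hoeffding}, outside another such event, the latter function lies in a fixed bounded subset of a finite-dimensional space. Since $C_\HH(T)$ is complete and separable, this implies exponential tightness \cite[Lemma 3.3]{FK}.

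\subsubsection{Conclusion}
By (\ref{GE}) and the theorems of G\"artner--Ellis and Dawson--G\"artner \cite[Theorems 2.3.6 and 4.6.1]{DZ}, the MDP holds for the coordinates $\langle Z_n(t),e_k\rangle$, with $t$ in a countable dense set, in the product topology. The coordinate map is continuous and injective on $C_\HH(T)$. By exponential tightness and the inverse contraction principle \cite[Theorem 4.2.4]{DZ}, the MDP holds in $C_\HH(T)$. The rate function is the supremum defining $J$, restricted to the dense set and to $u_l\in\bigcup_kP_k\HH$. This restriction does not change its value, because $\Gamma$ is continuous by Theorem \ref{hoeffding}~$ii$. \hfill$\square$

\subsection{Proof of Proposition \ref{sharp}}

$i.$ Let $(\xi_j)$ be i.i.d.\ standard Gaussian, let $L_m=\lfloor D(2^{-m})\rfloor$ for $m\ge0$, and put
\[
X_i=\sum_{m\ge0}2^{-m-1}\sgn(\xi_i+\xi_{i-1}+\dots+\xi_{i-L_m+1}).
\]
For $2^{-m-1}<s\le2^{-m}$, take $N_i(s)=\{j:i-L_m<j<i\}$. The terms of index at most $m$ are centered and independent of $\G_i(N_i(s))$. The other terms add up to at most $2^{-m-1}$ in absolute value. So $D$ is a profile. Next,
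\[
\E X_i\xi_j=\sum_m2^{-m-1}\sqrt{2/(\pi L_m)}\;\mathbf 1_{0\le i-j<L_m}.
\]
By Fatou's lemma and the first inequality in (\ref{dyadic}),
\[
\liminf_n\frac1n\E\Big(\sum_{i=1}^nX_i\sum_{j=1}^n\xi_j\Big)\ge\sqrt{\frac2\pi}\sum_m2^{-m-1}\sqrt{L_m}\ge\frac{\Delta}{2\sqrt\pi}.
\]
The Cauchy--Schwarz inequality concludes.

$ii.$ Here the constants depend on $d$. Let $(\xi^m_j)_{m\ge0,\,j\in\Z^d}$ be i.i.d.\ standard Gaussian, and put
\[
\sigma_i^m=\sgn\sum_{j\in i+\{0,\dots,2^m-1\}^d}\xi_j^m,\qquad X_i=(1-2^{-d/2})\sum_{m\ge0}2^{-md/2}\sigma_i^m .
\]
The terms of $X_0$ with $2^m\le r$ are centered and independent of $(X_j)_{|j|\ge r}$. The other terms add up to at most $r^{-d/2}$ in absolute value. The same truncation, at $2^m\le r-|k|$, proves the assertion on $X_0X_k$.

The variables $V_m=2^{-md/2}\sum_{i\in\{1,\dots,n\}^d}\sigma_i^m$ are independent and symmetric. The covariance of $\sigma_i^m$ and $\sigma_j^m$ is $\frac2\pi\arcsin$ of the proportion of overlap of the two cubes. It is nonnegative, and at least $c$ when $|i-j|\le2^{m-1}$. Hence $\E V_m^2\ge cn^d$ when $2^m\le n$. The field $\sigma^m$ has the constant profile $2^{(m+1)d}$, so $\E V_m^4\le Cn^{2d}$ by Theorem \ref{hoeffding}. By the Paley--Zygmund inequality, $|\sum_{2^m\le n}V_m|\ge c\sqrt{n^d\log n}$ with probability at least $c$. Adding the independent symmetric remainder divides this probability by at most $2$. \hfill$\square$

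\subsection{Proof of Corollary \ref{fields}}

By (\ref{graph}) with $V(r)=(2r+1)^d$, condition (\ref{dhalf}) gives $\Delta<\infty$. Conditions (A) and (B) follow from the hypotheses and stationarity. The weights of $Z_n$ are at most $n^{-d/2}$, and they satisfy the requirements of Theorem \ref{mdp} with $\mathsf d(t,t')^2=\sum_k|t_k-t_k'|$.

It remains to compute $\Gamma$. Let $(u_i)$ be a finitely supported family in $\HH$, and let $r\ge r(s)$. Apply (\ref{cov}) to the variables $\langle u_j,X_j\rangle/\|u_j\|$, using for each $i$ the weights $\|u_j\|\mathbf 1_{|i-j|\ge r}$, for which $S^0=S^M$. As in (\ref{trunc}), we get
\[
\Big|\E\Big(\sum_i\langle u_i,X_i\rangle\Big)^2-\sum_{|i-j|<r}\E\langle u_i,X_i\rangle\langle u_j,X_j\rangle\Big|\le C\Delta\,\Delta(s)\sum_i\|u_i\|^2 .
\]
Take $u_i=\sum_la_i^n(t_l)u_l$. As $n\to\infty$, the truncated sum tends to $\int\langle Q_rU,U\rangle$, where $U=\sum_lu_l\mathbf 1_{[0,t_l]}$ and $Q_r$ is the $r$-th partial sum in the definition of $Q$. Since $\Delta(s)\to0$, the symmetric operators $Q_r$ form a Cauchy sequence, their limit $Q$ is nonnegative, and
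\[
\Gamma(t,u;t',u')=\operatorname{vol}([0,t]\cap[0,t'])\langle Qu,u'\rangle .
\]
For this $\Gamma$, $\sqrt{2J(\phi)}$ is the norm of the linear functional $Q^{1/2}U\mapsto\sum_l\langle u_l,\phi(t_l)\rangle$ on a subspace of $\LL^2_\HH([0,1]^d)$, and it is infinite if this functional is ill-defined or unbounded. The Riesz representation theorem gives the stated formula. \hfill$\square$

\subsection{Proof of Corollary \ref{ks}}

Here the constants depend on $d$ and on the bound for $\tilde\phi$. Replacing $Y_i$ by $F(Y_i)$, we may assume that $Y_0$ is uniform on $[0,1]$. Let $\nu=\#A$ and $\beta=d/\alpha<2$.

Let $H$ be a dyadic interval of length $2^{-k}$, $k\ge1$, and let $X_i=(\mathbf 1_H(Y_i)-2^{-k})/2$. This family has the profile $D(s)=Cs^{-\beta}$, with neighbourhoods independent of $H$. Put $u=2^{-k/10}$. Then $\E(|X_i|\mid\G_i(N_i(u)))\le2u$. Apply Theorem \ref{laplace}~$ii$ with $s=u^{1/4}$, $N_i'=N_i(u)$ and $\eta=2u$. For weights at most $2^{-k/2}$,
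\[
\varepsilon\le C\big(s^{(2-\beta)/3}+u^{1-\beta/4}+2^{-k/2}u^{-2\beta}\big)\le C2^{-2\zeta k}
\]
for some $\zeta\in(0,1/4]$ depending on $\beta$. Hence the increment $\mathbb G_A(H)$ of $\mathbb G_A$ over $H$ satisfies
\[
\log\E\cosh\big(z\,\mathbb G_A(H)\big)\le C2^{-2\zeta k}z^2\qquad\text{for }2|z|\le2^{-k/2}\sqrt\nu .
\]

Let $1\le x\le\sqrt\nu$, and let $k^*$ be the largest integer with $2^{3k^*/4}\le\sqrt\nu/x$. For $1\le k\le k^*$ we may take $z=x2^{\zeta k}/2$. For a suitable $C_2$, this gives
\[
\PP\big(|\mathbb G_A(H)|\ge C_2k2^{-\zeta k}x\big)\le2e^{-3kx^2}.
\]
The union of these events, over all $H$ and $k\le k^*$, has probability at most $5e^{-3x^2}$. By monotonicity of distribution functions, $\mathbb G_A$ moves inside a dyadic interval $H$ of length $2^{-k^*}$ by at most $|\mathbb G_A(H)|+\sqrt\nu\,2^{-k^*}$ from its value at the left endpoint. Moreover $\sqrt\nu\,2^{-k^*}\le2x2^{-k^*/4}$. Put $\pi_jy=2^{-j}\lfloor2^jy\rfloor$. Summing over the levels, we obtain, for $0\le j\le k^*$,
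\begin{equation}\label{chain}
\PP\Big(\sup_y|\mathbb G_A(y)-\mathbb G_A(\pi_jy)|>C2^{-\zeta j/2}x\Big)\le5e^{-3x^2}.
\end{equation}
The case $j=0$ proves $i$, since $\mathbb G_A(0)=\mathbb G_A(1)=0$ and $|\mathbb G_A|\le\sqrt\nu$.

Under the hypothesis of $ii$, the covariances of $\mathbb G_n$ converge by the proof of Corollary \ref{fields}. By Theorem \ref{laplace}~$i$, the finite-dimensional Laplace transforms converge to Gaussian ones. Inequality (\ref{chain}) with $x$ fixed gives asymptotic tightness, so $\mathbb G_n$ converges in distribution. By Corollary \ref{fields}, each $\mathbb G_n(y)$ satisfies the MDP with variance $\E\mathbb G(y)^2$. This gives the lower bound in $ii$, and the upper bound for the maximum over a finite grid. Now use (\ref{chain}) with $x=L/\sqrt{v_n}$, for which $k^*\to\infty$. Letting $j\to\infty$ and then $L\to\infty$ gives the upper bound for the supremum.

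For $\alpha=d/2$, take the field $X$ of Proposition \ref{sharp}~$ii$. Given $X$, let the $Y_i$ be independent with densities $(1+X_i\sgn y)/2$ on $[-1,1]$. Then $Y_0$ is uniform, $\tilde\phi(r)\le r^{-d/2}$, and the additional hypothesis of $ii$ holds. The sum of $\sgn Y_i-X_i$ over $\{1,\dots,n\}^d$ has variance at most $n^d$. Hence $|\mathbb G_n(0)|\ge c\sqrt{\log n}$ with probability bounded below for large $n$, which contradicts both conclusions. \hfill$\square$

\section{Appendix}

\begin{lem}\label{potential}
The three functions $\Phi$ of Section \ref{notation} satisfy {\rm(\ref{P1})} and {\rm(\ref{P2})}. For $p\ge2$, the function $\psi(x)=\|x\|^p$ on $\HH$ satisfies, for $0\le\tau\le1$,
\begin{equation}\label{P3}
\|\psi'(x+\tau y)-\psi'(x)\|\le2p\tau\big(\|x+2y\|^{p-1}+\|x-2y\|^{p-1}\big).
\end{equation}
\end{lem}

\noindent\textit{Proof of Lemma \ref{potential}}.
The derivative bounds in (\ref{P1}) are trivial for $e^x$. For $\cosh\|x\|=\sum_m\langle x,x\rangle^m/(2m)!$, they follow by termwise differentiation, since the $k$-th derivative of $\langle x,x\rangle^m$ has norm at most $\frac{(2m)!}{(2m-k)!}\|x\|^{2m-k}$. For $\Tr e^x$, they follow from Duhamel's formula and H\"older's inequality for Schatten norms. The case $k=1$ says that $\log\Phi$ is $1$-Lipschitz, which is the last bound in (\ref{P1}).

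It suffices now to prove that
\begin{equation}\label{hess}
\|\Phi''(x)[y,\cdot]\|\le2\max_\pm\Phi(x\pm y),\qquad\|\psi''(x)[y,\cdot]\|\le2p\max_\pm\|x\pm y\|^{p-1}.
\end{equation}
Indeed, for $0\le u\le1$ the points $x+uy\pm y$ lie between $x-2y$ and $x+2y$. So (\ref{P2}) and (\ref{P3}) follow from (\ref{hess}) by integration and convexity.

For $e^x$, (\ref{hess}) is the inequality $|y|\le2e^{|y|}$. In $\HH$, we may assume that $x\ne0$. Write $y=\alpha x/\|x\|+y'$ with $y'\perp x$, and let $R=\max_\pm\|x\pm y\|$. Then $R\ge\|x\|+|\alpha|$ and $R\ge\|y\|$. Hence
\begin{align*}
\|\Phi''(x)[y,\cdot]\|&\le|\alpha|\cosh\|x\|+\frac{\sinh\|x\|}{\|x\|}\|y'\|\le\cosh R+\sinh R,\\
\|\psi''(x)[y,\cdot]\|&\le p\|x\|^{p-2}\|y\|+p(p-2)\|x\|^{p-2}|\alpha|\le2pR^{p-1}.
\end{align*}
In the last step we used $(\|x\|+|\alpha|)^{p-1}\ge(p-1)\|x\|^{p-2}|\alpha|$.

For $\Tr e^x$, the functional $\Phi''(x)[y,\cdot]$ is the derivative of $z\mapsto e^{x+zy}$ at $z=0$, measured in the trace norm. For complex $z$, the Lie product formula and H\"older's inequality bound the trace norm of $e^{x+zy}$ by $\Tr e^{x+(\operatorname{Re}z)y}$; this is a classical inequality \cite[Section IX.3]{Bhatia}. Cauchy's estimate on the circle $|z|=1$ and the convexity of $\Phi$ give (\ref{hess}). \hfill$\square$

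\begin{thebibliography}{99}
\bibitem{ACN} B. Ab\'el\`es, E. Clerico and G. Neu, Online-to-PAC generalization bounds under graph-mixing dependencies, arXiv:2410.08977.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BCZ} G. Blanchard, A. Carpentier and O. Zadorozhnyi, Moment inequalities for sums of weakly dependent random fields, arXiv:2306.16403.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{Dede} S. Dede, Moderate deviations for stationary sequences of Hilbert-valued bounded random variables, arXiv:0805.2899.
\bibitem{Dedecker} J. Dedecker, Exponential inequalities and functional central limit theorems for random fields, \emph{ESAIM Probab. Stat.} 5 (2001), 77--104.
\bibitem{DMPU} J. Dedecker, F. Merlev\`ede, M. Peligrad and S. Utev, Moderate deviations for stationary sequences of bounded random variables, arXiv:0711.3924.
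\bibitem{DP} J. Dedecker and C. Prieur, An empirical central limit theorem for dependent sequences, \emph{Stochastic Process. Appl.} 117 (2007), 121--142.
\bibitem{Delyon} B. Delyon, Exponential inequalities for sums of weakly dependent variables, \emph{Electron. J. Probab.} 14 (2009), 752--779.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.
\bibitem{Giraudo} D. Giraudo, An exponential inequality for orthomartingale difference random fields and some applications, \emph{Ann. H. Lebesgue} 6 (2023), 575--594.
\bibitem{Janson} S. Janson, Large deviations for sums of partly dependent random variables, \emph{Random Structures Algorithms} 24 (2004), 234--248.
\bibitem{LRZ} C. H. Lampert, L. Ralaivola and A. Zimin, Dependency-dependent bounds for sums of dependent random variables, arXiv:1811.01404.
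\bibitem{McLeish} D. L. McLeish, A maximal inequality and dependent strong laws, \emph{Ann. Probab.} 3 (1975), 829--839.
\bibitem{PUW} M. Peligrad, S. Utev and W. B. Wu, A maximal $L_p$-inequality for stationary sequences and its applications, \emph{Proc. Amer. Math. Soc.} 135 (2007), 541--550.
\bibitem{Pinelis} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{Rio} E. Rio, \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}, Springer, 2000.
\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
\end{thebibliography}

\end{document}
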